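\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the five-species counterexample to the
Hofbauer--Kon--Saito conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofbauer, Kon and Saito conjectured that two sign conditions on the cycles of
a Lotka--Volterra matrix imply qualitative permanence. Beldiman and Halanay
refuted this with a five-species system whose boundary carries an
asymptotically stable heteroclinic cycle. We give a short proof of their
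theorem, for the same system and with all of its conclusions. The connection
that they obtain from invasion graphs, Morse decompositions and ergodic
measures follows from one linear identity between the growth rates. One sum
of squares then gives all four connections, and stability follows by
maximising a monomial along backward orbits. The only tool beyond the basic
theory of differential equations is the unstable manifold theorem.
\end{abstract}

\section{Introduction}

We study the Lotka--Volterra equations
\begin{equation}\label{eq:lv}
  \dot x_i=x_if_i(x),\qquad f_i(x)=r_i+\sum_{j=1}^na_{ij}x_j,
  \qquad i=1,\dots,n,
\end{equation}
in the orthant $X=\R^n_{\ge0}$. The system is \emph{permanent} if some compact
subset of $\operatorname{int}X$ eventually contains every interior solution.
The matrix $A$ is \emph{qualitatively permanent} if permanence holds for every
matrix with the sign pattern of $A$ and every $r\in\R^n$ that gives it an
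interior equilibrium. By a \emph{cycle} of $A$ we mean a product
$a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}$ with $k\ge2$ distinct indices.

For matrices with negative diagonal, \citet{hofbauer2008} proved that
qualitative permanence requires two conditions:
\begin{itemize}[leftmargin=3.2em]
\item[(C1)] no cycle of $A$ is positive;
\item[(C2)] each negative cycle has exactly one negative factor.
\end{itemize}
Their Conjecture~2.4, which they proved for $n\le3$, asserts the converse. It
was recently disproved by the following example.

\begin{theorem}[\citealp{beldiman2026}, Thm.~1.2]\label{thm:main}
Let
\[
  A=\begin{pmatrix}
  -1&1&2&0&0\\ -2&-2&0&12&0\\ -1&0&-1&0&0\\ 0&0&0&-1&-24\\ 0&12&0&0&-1
  \end{pmatrix},\qquad r=(1,3,3,1,-2).
\]
\begin{enumerate}[label=(\alph*)]
\item The diagonal of $A$ is negative, and (C1) and (C2) hold.
\item There is an interior equilibrium
  $x^*\approx(2.390,\,0.170,\,0.610,\,0.177,\,0.034)$.
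\item The equilibria
  \begin{gather*}
    F_{13}=(\tfrac73,0,\tfrac23,0,0),\qquad
    F_{134}=(\tfrac73,0,\tfrac23,1,0),\\
    F_{124}=(\tfrac{17}4,\tfrac{13}4,0,1,0),\qquad
    F_{125}=(\tfrac54,\tfrac14,0,0,1)
  \end{gather*}
  lie on a heteroclinic cycle
  $\Gamma\colon F_{13}\to F_{134}\to F_{124}\to F_{125}\to F_{13}$ in
  $\partial X$.
\item $\Gamma$ is asymptotically stable in $X$. Thus \eqref{eq:lv} is not
  permanent and $A$ is not qualitatively permanent.
\end{enumerate}
The conjecture therefore fails for $n=5$.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} by simpler means.

\paragraph{The original proof.} The argument of \citet{beldiman2026}, the
only earlier one that we know, has two long parts. The first is the
connection $F_{124}\to F_{125}$. It lies in the face $x_3=0$, whose
interaction matrix is not Volterra--Lyapunov stable. They list the ten
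equilibria of this face and show that its invasion graph is acyclic. They
then combine the Morse decomposition of \citet{hofbauer2022} with chain
transitivity, ergodic measures and the uniqueness of saturated equilibria for
P-matrices. The second part is stability. They prove it within $\partial X$
by an induction based on the Hartman--Grobman theorem and the
$\lambda$-lemma, and pass to $X$ by quoting a theorem of
\citet{hofbauer1994}.

\paragraph{Method.} In the relative interior of the face $x_3=0$ we have
\begin{equation}\label{eq:key}
  \frac{d}{dt}\log\frac{x_2^3x_5}{x_1^6}=3f_2+f_5-6f_1=1+36x_4-x_5 .
\end{equation}
The ratio on the left is bounded above along each forward orbit, so in the
long run $x_5$ averages at least $1$. Since $f_4\le1-24x_5$, species~4 dies
out exponentially fast. This replaces the whole invasion graph argument. On
the other three connections $x_4$ is zero or solves a logistic equation. In
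all four cases it therefore acts on the remaining species as a convergent
input, and the same Lyapunov computation finds the limit.

For stability we look at orbits that stay close to $\Gamma$ for all negative
times. A monomial shows that such an orbit lacks some species. If it did not
lie on $\Gamma$, it would pass near all four equilibria and so contain every
species. Hence it lies on $\Gamma$, and this implies asymptotic stability.

\paragraph{Remarks on the scope.}
\begin{enumerate}[label=(\roman*)]
\item The example and the theorem belong to \citet{beldiman2026}. So do the
  routine checks in \S\ref{sec:proof}(a)--(c), and Lemma~\ref{lem:saddle}
  follows their Lemma~3.1. We repeat these to keep the proof complete. Our
  contribution is the proof of the connections in \S\ref{sec:proof}(d) and
  the short route to stability in \S\ref{sec:stab}.
\item Proving extinction with a ratio of monomials is an old device, going
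  back to Volterra's exclusion principle; see \citet[Ch.~5]{hofbauer1998}
  and \citet{akhavan2022}.
\item The function $V$ in \S\ref{sec:proof}(d) is that of Volterra and
  \citet{goh1977}, summed over only some of the species. Such partial sums
  also appear in \citet{bortolan2026}, who characterise connections for
  Volterra--Lyapunov stable matrices. That hypothesis excludes the face
  $x_3=0$.
\end{enumerate}

\section{Preliminaries}

\paragraph{Orbits and supports.} Let $\varphi_t$ be the local flow of
\eqref{eq:lv} on $\R^n$. All coordinate subspaces are invariant. The
\emph{support} $\{i:x_i>0\}$ of a point of $X$ is therefore constant along
its orbit. We call the species in the support \emph{present} and the others
\emph{absent}.

A \emph{backward orbit} is a set $\{\varphi_{-t}(z):t\ge0\}$, where the
solution is required to exist for all negative times. We use the following
consequence of continuous dependence without further comment. If
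$z_\nu\to z$, $t_\nu\to\infty$, and $\varphi_{-t}(z_\nu)$ lies in a fixed
compact set for $0\le t\le t_\nu$, then $z$ has a backward orbit in that set.

For a compact invariant set $\Gamma\subset X$ put
$N_\varepsilon=\{x\in X:\dist(x,\Gamma)\le\varepsilon\}$. The set $\Gamma$ is
\emph{asymptotically stable} if for each $\varepsilon>0$ there is $\delta>0$
such that solutions starting in $N_\delta$ remain in $N_\varepsilon$ and
their distance from $\Gamma$ tends to $0$.

\paragraph{Saddles.} Let $E\in X$ be an equilibrium with support $I$. For
$j\notin I$, row $j$ of the Jacobian at $E$ vanishes off the diagonal. The
eigenvalues at $E$ are thus the numbers $f_j(E)$, $j\notin I$, and those of
the matrix $(x_ia_{il})_{i,l\in I}$ at $x=E$. We call $E$ a \emph{simple
saddle} with \emph{invader} $j\notin I$ if $f_j(E)>0$ and the other $n-1$
eigenvalues have negative real part.

For such a point the unstable manifold theorem \citep[Ch.~2]{palis1982} says
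the following. Exactly two nonconstant orbits in $\R^n$ tend to $E$ as
$t\to-\infty$. They leave $E$ in the directions $\pm v$, where $v$ is an
eigenvector for $f_j(E)$. Together with $E$, they contain every backward orbit
that lies in a sufficiently small ball around $E$.

\begin{lemma}\label{lem:saddle}
Exactly one of these two orbits lies in $X$, and its support is $I\cup\{j\}$.
We call it the \emph{outgoing orbit} of $E$.
\end{lemma}

\begin{proof}
The system restricted to the coordinate subspace of $I\cup\{j\}$ retains the
eigenvalue $f_j(E)$, so both orbits lie in this subspace. The Jacobian
restricted to the hyperplane $x_j=0$ has the other $n-1$ eigenvalues, so
$v_j\ne0$. Hence $x_j>0$ on one orbit and $x_j<0$ on the other. The
coordinates in $I$ are positive on both.
\end{proof}

\section{A stability lemma}\label{sec:stab}

The following is a form of the criterion of \citet{hofbauer1994}. We prove it
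directly.

\begin{lemma}\label{lem:stab}
Let $E_1,\dots,E_m$ (indices mod $m$) be distinct simple saddles. Suppose that
the outgoing orbit $\gamma_k$ of $E_k$ tends to $E_{k+1}$ for each $k$, and
that
\begin{enumerate}[label=(\roman*)]
\item there are integers $q_i\ge0$ such that $g=\sum_iq_if_i$ is negative at
  every $E_k$;
\item every species is present at some $E_k$.
\end{enumerate}
Then $\Gamma=\bigcup_k(\{E_k\}\cup\gamma_k)$ is asymptotically stable in $X$.
\end{lemma}

\begin{proof}
\emph{Step 1: for small $\varepsilon$, every backward orbit in
$N_\varepsilon$ lacks a species.} The monomial $P(x)=\prod_ix_i^{q_i}$
satisfies $\dot P=gP$, so
\begin{equation}\label{eq:P}
  P(\varphi_{-t}(z))=P(z)\exp\Bigl(-\int_{-t}^0g(\varphi_s(z))\,ds\Bigr).
\end{equation}
Let $U$ be the set of $z$ for which this integral is defined and negative for
some $t>0$. It is open. By (i) it contains $\Gamma$, since each point of
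$\Gamma$ tends to some $E_k$ in backward time. Take $\varepsilon$ with
$N_\varepsilon\subset U$, and let $O\subset N_\varepsilon$ be a backward
orbit. Let $z$ maximise $P$ on the compact set $\overline O$. The backward
orbit of $z$ lies in $\overline O$ and $z\in U$, so \eqref{eq:P} forces
$P(z)=0$. Hence $P=0$ on $O$.

\medskip
\emph{Step 2: for small $\varepsilon$, every backward orbit in
$N_\varepsilon$ lies in $\Gamma$.} Otherwise there are backward orbits
$O_\nu\subset N_{1/\nu}\setminus\Gamma$. By Step~1 we may pass to a
subsequence and assume that they all lack the same species $i$. Let $L$ be the
set of limit points of sequences $z_\nu\in O_\nu$. It is a nonempty, closed,
backward invariant subset of $\Gamma\cap\{x_i=0\}$. If it meets $\gamma_k$, it
therefore contains $E_k$. In particular it contains one of the equilibria. We
show that
\[
  E_k\in L\quad\Longrightarrow\quad E_{k-1}\in L .
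\]
Then species $i$ is absent at every $E_k$, contrary to (ii).

Let $j$ be the invader at $E_k\in L$. Choose a closed ball $B$ centred at
$E_k$, small enough for the unstable manifold theorem, such that $f_j>0$ on
$B$ and $B\cap\Gamma\subset\gamma_{k-1}\cup\{E_k\}\cup\gamma_k$. Along a
subsequence there are $z_\nu\in O_\nu\cap B$ with $z_\nu\to E_k$. Since
$z_\nu\in X\setminus\Gamma$, its backward orbit leaves $B$. Let
$w_\nu\in O_\nu$ be the point where it first meets $\partial B$. The
coordinate $x_j$ is nondecreasing along orbits in $B\cap X$, so
$0\le(w_\nu)_j\le(z_\nu)_j\to0$. A limit point $w$ of the $w_\nu$ thus lies in
$L\cap\partial B$ and has $w_j=0$. As $w\ne E_k$ and $x_j>0$ on $\gamma_k$, we
get $w\in\gamma_{k-1}$. Hence $E_{k-1}\in L$.

\medskip
\emph{Step 3: conclusion.} Fix any $\varepsilon$ small enough for Step~2.
Suppose that solutions starting at points $y_\nu\in X$ with
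$\dist(y_\nu,\Gamma)\to0$ reach distance $\varepsilon$ from $\Gamma$, for the
first time at $t_\nu$. Then $t_\nu\to\infty$, because $\Gamma$ is compact and
invariant. A limit point of $\varphi_{t_\nu}(y_\nu)$ is at distance
$\varepsilon$ from $\Gamma$ and has a backward orbit in $N_\varepsilon$,
contrary to Step~2. So all solutions starting close enough to $\Gamma$ remain
in $N_\varepsilon$. Their $\omega$-limit sets are compact invariant subsets
of $N_\varepsilon$, and by Step~2 they lie in $\Gamma$.
\end{proof}

\paragraph{Relation to earlier work.} Step~3 is the classical argument of
\citet{ura1960}. The idea of deriving criteria with average Lyapunov functions
from their theorem is due to \citet{hofbauer1989}, who used it for
persistence; see also \citet{garay2003}. Step~1 is that idea with time
reversed. Step~2 is a limit argument of Butler--McGehee type. It takes the
place of the proof of stability within $\partial X$ in
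\citet[Appendix~A]{beldiman2026}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The growth rates are
\begin{gather*}
  f_1=1-x_1+x_2+2x_3,\qquad f_2=3-2x_1-2x_2+12x_4,\qquad f_3=3-x_1-x_3,\\
  f_4=1-x_4-24x_5,\qquad f_5=-2+12x_2-x_5 .
\end{gather*}

\paragraph{(a) The sign conditions.} The diagonal of $A$ is negative. The
nonzero off-diagonal entries give the arcs $1\leftrightarrow2$,
$1\leftrightarrow3$ and $2\to4\to5\to2$. So the nonzero cycles are
$1\cdot(-2)$, $2\cdot(-1)$ and $12\cdot(-24)\cdot12$, and (C1) and (C2) hold.

\paragraph{(b) The interior equilibrium.} All five rates vanish at
\[
  x^*=\tfrac1{10376}(24797,\,1759,\,6331,\,1832,\,356).
\]

\paragraph{(c) The four saddles.} Substitution gives the following values.
The set $K_k$ is the support of $E_k$ together with the one species whose
rate is positive.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccccl}
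\toprule
 & $f_1$ & $f_2$ & $f_3$ & $f_4$ & $f_5$ & $K_k$\\
\midrule
$E_1=F_{13}$  & $0$ & $-\frac53$   & $0$        & $1$   & $-2$ & $\{1,3,4\}$\\
$E_2=F_{134}$ & $0$ & $\frac{31}3$ & $0$        & $0$   & $-2$ & $\{1,2,3,4\}$\\
$E_3=F_{124}$ & $0$ & $0$          & $-\frac54$ & $0$   & $37$ & $\{1,2,4,5\}$\\
$E_4=F_{125}$ & $0$ & $0$          & $\frac74$  & $-23$ & $0$  & $\{1,2,3,5\}$\\
\bottomrule
\end{tabular}
\end{center}
Thus each $E_k$ is an equilibrium. Consider the matrix $(x_ia_{il})$ on its
support. If species~4 is present, its row vanishes off the diagonal, and if
species~5 is present, its column does. Either one splits off the eigenvalue
$-1$. What remains is a block on $\{1,2\}$ or $\{1,3\}$ with signs
$\bigl(\begin{smallmatrix}-&+\\-&-\end{smallmatrix}\bigr)$, whose trace is
negative and whose determinant is positive. So $E_k$ is a simple saddle. By
Lemma~\ref{lem:saddle}, its outgoing orbit $\gamma_k$ has support $K_k$ and
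hence lies in $\partial X$.

\paragraph{(d) The connections.} Let $x(t)$, $t\ge0$, be any solution with
support $K_k$. Put $\hat x=E_{k+1}$ and $u=x-\hat x$. We show that
$u(t)\to0$.

A bound $f_i\le c-x_i$ along the solution implies
$x_i\le\max\{x_i(0),c\}$. Applying this to $i=3,4,2,1,5$ in turn shows that
the solution is bounded, and so exists for all $t\ge0$. Likewise
$f_1\ge1-x_1$ gives $x_1\ge\min\{x_1(0),1\}>0$.

\smallskip
\emph{Species 4.} We claim that $u_4\to0$ exponentially fast. For $k=1,2$ we
have $\dot x_4=x_4(1-x_4)$, $x_4>0$ and $\hat x_4=1$. For $k=4$ we have
$x_4=\hat x_4=0$. For $k=3$ we have $x_3=0$ and $\hat x_4=0$. Then
\eqref{eq:key} holds, and $x_2^3x_5/x_1^6$ is bounded above. Integrating
\eqref{eq:key} gives a constant $C$ with $\int_0^tx_5\,ds\ge t-C$ for all
$t\ge0$. Therefore
\[
  x_4(t)\le x_4(0)\exp\int_0^t(1-24x_5)\,ds\le x_4(0)\,e^{24C-23t}.
\]

\emph{The other species.} With the weights $d=(2,1,4,0,\frac1{36})$, let
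\[
  V=\sum_{i\in K_k}d_i\,(x_i-\hat x_i\log x_i),\qquad\text{so that}\qquad
  \dot V=\sum_{i\in K_k}d_iu_i\bigl(f_i(\hat x)+(Au)_i\bigr).
\]
By the table, $K_k$ contains the support of $\hat x$ but not its invader. So
$u_i=0$ for $i\notin K_k$, and $u_if_i(\hat x)=x_if_i(\hat x)\le0$ for
$i\in K_k$. In all four cases we obtain
\[
  \dot V\le\sum_{i=1}^5d_iu_i(Au)_i=12u_2u_4-S,\qquad
  S=2u_1^2+u_2^2+4u_3^2+\bigl(u_2-\tfrac16u_5\bigr)^2 .
\]
Now $V$ is bounded below and $u_2u_4$ is integrable, so
$\int_0^\infty S\,dt<\infty$. Since $\dot S$ is bounded, $S\to0$. Hence
$u\to0$.

In particular $\gamma_k$ tends to $E_{k+1}$ for each $k$. This gives the
cycle $\Gamma\subset\partial X$ of Theorem~\ref{thm:main}(c).

\paragraph{(e) Stability.} By the table, the function
\[
  g=2f_2+328f_3+25f_4+11f_5
\]
takes the values $-\frac13$, $-\frac43$, $-3$, $-1$ at $E_1,E_2,E_3,E_4$.
Every species is present at $F_{134}$ or at $F_{125}$. By
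Lemma~\ref{lem:stab}, $\Gamma$ is asymptotically stable in $X$. Interior
solutions starting near $\Gamma$ thus approach $\partial X$, so the system is
not permanent. As it has an interior equilibrium, $A$ is not qualitatively
permanent.\hfill$\square$

\section{Discussion}

\paragraph{Where the identity comes from.} An identity like \eqref{eq:key} is
forced by the signs. Take any matrix with the sign pattern of $A$, and any $r$
with $r_1>0$ for which there is an equilibrium $\hat x$ with support
$\{1,2,5\}$. The equations
\[
  c_1|a_{11}|=c_2|a_{21}|,\qquad c_1a_{12}+c_2|a_{22}|=a_{52}
\]
have a positive solution, and they say that $x_1$ and $x_2$ cancel in
$c_2f_2+f_5-c_1f_1$. This combination vanishes at $\hat x$, so on the face
$x_3=0$ we get
\[
  c_2f_2+f_5-c_1f_1=c_2a_{24}x_4+|a_{55}|(\hat x_5-x_5).
\]
As in \S\ref{sec:proof}(d), it follows that $x_4(t)=O(e^{f_4(\hat x)t})$ for
every solution with support $\{1,2,4,5\}$. Thus, if species~4 has a negative
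growth rate at $\hat x$, it dies out from every initial state with this
support, however strong the loop $a_{24}a_{45}a_{52}$ may be. This is why the
other equilibria of the face need not be examined.

\end{document}
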